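\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand\bbC{\mathbb{C}}
\newcommand\bbN{\mathbb{N}}
\newcommand\calM{\mathcal{M}}
\newcommand\calN{\mathcal{N}}
\newcommand\calS{\mathcal{S}}
\newcommand\fS{\mathfrak{S}}
\newcommand\ch{\mathrm{ch}}
\newcommand\ev{\mathrm{ev}}
\newcommand\id{\mathrm{id}}
\newcommand\tr{\mathrm{tr}}
\newcommand\Frob{\mathrm{Frob}}
\newcommand\Ind{\mathrm{Ind}}
\newcommand\ext{{\textstyle\bigwedge}}

\title[A short proof of a categorification theorem]{A short proof of the categorification of the chromatic symmetric function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
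Sazdanovi\'c and Yip attached to each graph $G$ a bigraded homology of $\fS_n$-modules. They proved that its Frobenius series specializes to the chromatic symmetric function $X_G$, and that a triangle in $G$ yields a long exact sequence. We give short, self-contained proofs of both results. When induced modules are written as spaces of functions, every per-edge map becomes composition with an orthogonal projection, so $d^2=0$ needs no case analysis. The long exact sequence comes from splitting off one acyclic summand, with no retraction or homotopy to verify.
\end{abstract}
\maketitle
\parskip=5pt

\section{Introduction}\label{sec.intro}
Let $G$ be a finite graph with vertices $1,\ldots,n$ and edge set $E$. Loops and multiple edges are allowed. A colouring $\kappa:\{1,\ldots,n\}\to\bbN$ is {\em proper} if no edge is monochromatic.

\begin{defn}[\cite{Sta95}]
The {\em chromatic symmetric function} $X_G$ is the sum of the monomials $x_{\kappa(1)}\cdots x_{\kappa(n)}$ over the proper colourings $\kappa$ of $G$.
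\end{defn}

For $F\subseteq E$, let $\lambda(F)$ list the component sizes of the spanning subgraph with edge set $F$. The power sum $p_{\lambda(F)}$ enumerates the colourings in which every edge of $F$ is monochromatic. Inclusion-exclusion therefore gives Stanley's formula
\begin{equation}\label{eqn.stanley}
X_G=\sum_{F\subseteq E}(-1)^{|F|}p_{\lambda(F)}.
\end{equation}

Following the work of Khovanov~\cite{Kho00} on links and of Helme-Guizon and Rong~\cite{HR05} on the chromatic polynomial, Sazdanovi\'c and Yip~\cite{SY18} lifted~\eqref{eqn.stanley} to the {\em chromatic symmetric homology} $H_*(G)$. Their paper has two main results.
\begin{enumerate}
\item[(a)] Their construction yields a chain complex, and the Frobenius series of its homology satisfies $\Frob_G(1,1)=X_G$ \cite[Proposition 2.10, Theorem 2.13]{SY18}.
\item[(b)] If $e_1,e_2,e_3$ form a triangle, then the identity $X_G=X_{G-e_1}+X_{G-e_2}-X_{G-e_1-e_2}$ of Guay-Paquet~\cite{GP13} and Orellana and Scott~\cite{OS14} lifts to a long exact sequence in homology \cite[Theorem 4.4]{SY18}.
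\end{enumerate}
We prove both, for the same complex and in all degrees. Only definitions are taken from~\cite{SY18}.

The difficulty in (a) is to show that $d^2=0$. The original proof treats five ways in which two deleted edges can affect the components, and the last of these needs two applications of Frobenius reciprocity. The later accounts that we know of quote this result~\cite{CSSY23} or refer back to its proof~\cite{Cil24}. We replace the case analysis by one formula for all the per-edge maps (Lemma~\ref{lem.proj}), from which $d^2=0$ is immediate. In degree zero, the formula reduces to the description of these maps as inclusions in~\cite{SY18,CSSY23}. Exterior algebras of spans, with maps induced by orthogonal projections, appear without the symmetric group in the work of Dancso and Licata on hyperplane arrangements~\cite{DL15}. Our observation is that the maps of~\cite{SY18} are these projections, applied to the values of equivariant functions.

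The original proof of (b) constructs a retraction and a homotopy, and checks them on the eight types of state determined by the triangle. We replace this by a direct sum decomposition (Lemma~\ref{lem.split}) that does not depend on the signs or on the order of the edges. The underlying pairing of states is Whitney's broken circuit cancellation~\cite{Whi32}, and it is also the pairing behind the homotopy in~\cite{SY18}. Chandler and Sazdanovi\'c~\cite{CS22} lifted the full broken circuit theorem to $H_*(G)$ by algebraic Morse theory. Ciliberti~\cite{Cil24} obtained the cancellations for loops and multiple edges from a deletion-contraction sequence for vertex-weighted graphs. We need only one broken circuit, so a single step of Gaussian elimination, as in~\cite{BN07}, suffices in place of either theory.

Section~\ref{sec.construction} recalls the construction and proves (a). Section~\ref{sec.properties} gives the decomposition, and Section~\ref{sec.mv} deduces (b). In Section~\ref{sec.example} we work out the case of a triangle.

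\subsection{Preliminaries}
All modules are finite-dimensional over $\bbC$. For finite groups $H\leq K$ and an $H$-module $N$, we realize the induced module as
$$\Ind_H^K N=\{f:K\to N \mid f(hg)=hf(g)\hbox{ for all }h\in H,\ g\in K\},$$
with the action $(kf)(g)=f(gk)$. Inducing an $H$-map $\phi$ gives the map $f\mapsto\phi\circ f$. Put $\ev(f)=f(1)$. The standard isomorphisms then take the following form.
\begin{enumerate}
\item[(I1)] Frobenius reciprocity matches a $K$-map $\phi:M\to\Ind_H^KN$ with the $H$-map $\ev\circ\phi$.
\item[(I2)] For a $K'$-module $N'$, we have $N'\otimes\Ind_H^KN\cong\Ind_{K'\times H}^{K'\times K}(N'\otimes N)$, and $\id\otimes\ev$ on the left corresponds to $\ev$ on the right.
\item[(I3)] For $K\leq L$, we have $\Ind_K^L\Ind_H^KN\cong\Ind_H^LN$ by $f\mapsto\ev\circ f$.
\end{enumerate}

Write $\calS^\lambda$ for the Specht modules and $\mu(g)$ for the cycle type of $g\in\fS_n$. The Frobenius characteristic $\ch(M)=\frac1{n!}\sum_g\tr(g|M)\,p_{\mu(g)}$ is additive and sends $\calS^\lambda$ to the Schur function $s_\lambda$~\cite[I.7]{Mac95}. By the formula for an induced character,
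\begin{equation}\label{eqn.chind}
\ch\left(\Ind_H^{\fS_n}N\right)=\frac1{|H|}\sum_{h\in H}\tr(h|N)\,p_{\mu(h)}.
\end{equation}

\section{The construction}\label{sec.construction}
\subsection{The states and their modules}
A {\em state} is a subset $F\subseteq E$, viewed as a spanning subgraph. For a nonempty set $B$ of vertices, let $W_B\subseteq\bbC^n$ consist of the vectors supported on $B$ whose coordinates sum to zero. This is the $\fS_B$-module $\calS^{(|B|-1,1)}$, or zero if $|B|=1$. If $F$ has components $B_1,\ldots,B_r$, put
$$\fS_F=\fS_{B_1}\times\cdots\times\fS_{B_r},\qquad W_F=W_{B_1}\oplus\cdots\oplus W_{B_r}.$$
The module that~\cite{SY18} assigns to $F$ is
$$\calM_F=\Ind_{\fS_F}^{\fS_n}\left(\ext W_{B_1}\otimes\cdots\otimes\ext W_{B_r}\right)=\Ind_{\fS_F}^{\fS_n}\ext W_F,$$
graded by exterior degree. As in the proof of~\cite[Lemma 2.6]{SY18}, a tensor product of exterior algebras is identified with the exterior algebra of the direct sum. Thus tensor factors are reordered with the usual Koszul signs, and the order of the components plays no role.

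\subsection{The per-edge maps}
For $e\in F$, the {\em per-edge map} $d_{F,e}:\calM_F\to\calM_{F-e}$ is defined in~\cite[Section 2.3]{SY18} as follows. If $F$ and $F-e$ have the same components, it is the identity.

Otherwise, deleting $e$ splits a component $B$ into $B'$ and $B''$. As an $(\fS_{B'}\times\fS_{B''})$-module, $W_B=T\oplus\ell$, where $T=W_{B'}\oplus W_{B''}$ and the trivial summand $\ell$ is the line of vectors in $W_B$ that are constant on $B'$ and on $B''$. Let $\rho:\ext W_B\to\ext T$ be the identity on $\ext T$ and zero on $\ell\wedge\ext T$, and let
$$\zeta:\ext W_B\longrightarrow\Ind_{\fS_{B'}\times\fS_{B''}}^{\fS_B}\ext T$$
correspond to $\rho$ under Frobenius reciprocity. Writing $\ext W_F=\calN\otimes\ext W_B$, one sets $d_{F,e}=\Ind_{\fS_F}^{\fS_n}(\id_\calN\otimes\zeta)$.

We now give a uniform description of these maps. Let $\pi_F$ be the algebra endomorphism of $\ext\bbC^n$ induced by the orthogonal projection of $\bbC^n$ onto $W_F$. If $F'\subseteq F$, then $W_{F'}\subseteq W_F$, and so
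\begin{equation}\label{eqn.tower}
\pi_{F'}\circ\pi_F=\pi_{F'}.
\end{equation}

\begin{lemma}\label{lem.proj}
For all $e\in F$ and $f\in\calM_F$, we have $d_{F,e}(f)=\pi_{F-e}\circ f$.
\end{lemma}
\proof
If the components do not change, both sides equal $f$. Otherwise $W_F=W_{F-e}\oplus\ell$ is an orthogonal sum, so $\pi_{F-e}$ restricts to $\id_\calN\otimes\rho$ on $\ext W_F$. By (I1) and (I2), this map is $\ev\circ(\id_\calN\otimes\zeta)$. By (I3),
$$d_{F,e}(f)=\ev\circ(\id_\calN\otimes\zeta)\circ f=\pi_{F-e}\circ f.$$
\qed

\subsection{The chain complex}
Fix a total order on $E$, and give each subgraph the inherited order.

\begin{defn}
Let $C_i(G)=\bigoplus_{|F|=i}\calM_F$, and let $C_{i,j}(G)$ be its part of exterior degree $j$. For $f\in\calM_F$, put
$$df=\sum_{e\in F}(-1)^{k(F,e)}\,d_{F,e}(f),$$
where $k(F,e)$ counts the edges of $F$ that come after $e$.
\end{defn}
These are the signs displayed in~\cite[Example 2.2]{SY18}. The map $d$ is $\fS_n$-equivariant, lowers $i$ by one, and preserves $j$.

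\begin{prop}\label{prop.differential}
We have $d^2=0$.
\end{prop}
\proof
Let $e<e'$ be edges of $F$. By Lemma~\ref{lem.proj} and~\eqref{eqn.tower}, deleting them in either order sends $f\in\calM_F$ to $\pi_{F-e-e'}\circ f$, up to sign. The two signs are opposite, because $k(F-e,e')=k(F,e')$ while $k(F-e',e)=k(F,e)-1$.
\qed

\subsection{Decategorification}
\begin{defn}
Let $H_{i,j}(G)$ be the homology of $d$ at $C_{i,j}(G)$, and put $H_i(G)=\bigoplus_jH_{i,j}(G)$. The {\em Frobenius series} of $G$ is
$$\Frob_G(q,t)=\sum_{i,j\geq0}(-1)^{i+j}t^iq^j\,\ch\left(H_{i,j}(G)\right).$$
\end{defn}

The next lemma is a classical character calculation, which we include for completeness.

\begin{lemma}\label{lem.char}
For every state $F$, we have $\sum_j(-1)^j\ch\left((\calM_F)_j\right)=p_{\lambda(F)}$.
\end{lemma}
\proof
Since $\sum_j(-1)^j\tr(h|\ext^jW_F)=\det(1-h|W_F)$, equation~\eqref{eqn.chind} turns the left side into
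$$\frac1{|\fS_F|}\sum_{h\in\fS_F}\det(1-h|W_F)\,p_{\mu(h)}.$$
If $h$ has cycles of lengths $c_1,\ldots,c_s$ on a component $B$, then
$$\det(1-zh|W_B)=\frac{(1-z^{c_1})\cdots(1-z^{c_s})}{1-z}.$$
At $z=1$ this equals $|B|$ if $s=1$, and zero otherwise. So $h$ contributes only if it is a single cycle on every component. There are $\prod_B(|B|-1)!$ such $h$, each of type $\lambda(F)$ and with determinant $\prod_B|B|$. The product of these two numbers is $|\fS_F|$.
\qed

\begin{theorem}\label{thm.FX}
Every graph $G$ satisfies $\Frob_G(1,1)=X_G$.
\end{theorem}
\proof
As $\ch$ is additive, a finite complex and its homology have the same alternating sum of characteristics. Hence, by Lemma~\ref{lem.char} and~\eqref{eqn.stanley},
$$\Frob_G(1,1)=\sum_{i,j}(-1)^{i+j}\ch\left(C_{i,j}(G)\right)=\sum_{F\subseteq E}(-1)^{|F|}p_{\lambda(F)}=X_G.$$
\qed

\section{Properties of the complex}\label{sec.properties}
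Each cycle of $G$ allows us to discard part of $C_*(G)$.

\begin{lemma}\label{lem.split}
Let $Z\cup\{e\}$ be the edge set of a cycle in $G$, with $e\notin Z$, and put
$$D=\bigoplus_{F\not\supseteq Z}\calM_F,\qquad P=\bigoplus_{F\supseteq Z\cup\{e\}}\calM_F.$$
Then $C_*(G)$ is the direct sum of the subcomplex $D$ and the acyclic subcomplex $P\oplus dP$. In particular, the inclusion of $D$ induces an isomorphism $H_*(D)\cong H_*(G)$ of bigraded $\fS_n$-modules.
\end{lemma}
\proof
Since $d$ only deletes edges, $D$ is a subcomplex. The states that occur in neither $D$ nor $P$ are the states $F-e$ with $F\supseteq Z\cup\{e\}$. For such an $F$, every term of $d$ on $\calM_F$ lands in $D\oplus P$, except for $\pm d_{F,e}$. This term is plus or minus the identity, because $Z$ still joins the ends of $e$. So $d$ induces an isomorphism
$$P\longrightarrow C_*(G)/(D\oplus P).$$
It follows that $d$ is injective on $P$ and that $C_*(G)=D\oplus P\oplus dP$. As $d^2=0$, the summand $P\oplus dP$ is a subcomplex on which the kernel and the image of $d$ both equal $dP$.
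\qed

Cycles of length one and two give~\cite[Propositions 3.1 and 3.2]{SY18}.

\begin{corollary}
If $G$ has a loop, then $H_*(G)=0$. If distinct edges $e$ and $e'$ join the same two vertices, then $H_*(G)\cong H_*(G-e')$.
\end{corollary}
\proof
For $Z=\emptyset$ we have $D=0$, and for $Z=\{e'\}$ we have $D=C_*(G-e')$.
\qed

\section{Lifting the recursive formula for $X_G$}\label{sec.mv}
Cycles of length three give the long exact sequence.

\begin{theorem}\label{thm.les}
Suppose the edges $e_1,e_2,e_3$ of $G$ form a triangle, and put $G_1=G-e_1$, $G_2=G-e_2$ and $G_{12}=G-e_1-e_2$. There is a long exact sequence of graded $\fS_n$-modules
\begin{multline*}
\cdots\longrightarrow H_i(G_{12})\xrightarrow{\ \varphi\ }H_i(G_1)\oplus H_i(G_2)\xrightarrow{\ \psi\ }H_i(G)\\
\longrightarrow H_{i-1}(G_{12})\longrightarrow\cdots\longrightarrow H_0(G)\longrightarrow0,
\end{multline*}
in which all maps preserve $j$, and $\varphi$ and $\psi$ are induced by $x\mapsto(x,-x)$ and $(x,y)\mapsto x+y$.
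\end{theorem}
\proof
Apply Lemma~\ref{lem.split} with $Z=\{e_1,e_2\}$ and $e=e_3$. A state fails to contain $Z$ exactly when it is a state of $G_1$ or of $G_2$, so $D=C_*(G_1)+C_*(G_2)$. These two subcomplexes intersect in $C_*(G_{12})$. Therefore
$$0\longrightarrow C_*(G_{12})\xrightarrow{\ x\mapsto(x,-x)\ }C_*(G_1)\oplus C_*(G_2)\xrightarrow{\ (x,y)\mapsto x+y\ }D\longrightarrow0$$
is a short exact sequence of complexes of graded $\fS_n$-modules. Take its long exact sequence in homology, and replace $H_*(D)$ by $H_*(G)$.
\qed

\begin{corollary}
In the setting of Theorem~\ref{thm.les},
$$\Frob_G(q,1)=\Frob_{G_1}(q,1)+\Frob_{G_2}(q,1)-\Frob_{G_{12}}(q,1).$$
At $q=1$ this is the identity $X_G=X_{G_1}+X_{G_2}-X_{G_{12}}$.
\end{corollary}
\proof
In each degree $j$, the alternating sum of $\ch$ along the exact sequence is zero. Multiply by $(-q)^j$ and sum over $j$. The last statement follows from Theorem~\ref{thm.FX}.
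\qed

\section{An example}\label{sec.example}
Let $G=K_3$ and $Z=\{e_1,e_2\}$. The states of $D$ are $\{e_1,e_3\}$, $\{e_2,e_3\}$, the three single edges and $\emptyset$. Thus $D$ has the following terms.
$$\begin{array}{c|ccc}
 & i=2 & i=1 & i=0\\
\hline
j=2 & (\calS^{111})^{\oplus2} & 0 & 0\\
j=1 & (\calS^{21})^{\oplus2} & (\calS^{21}\oplus\calS^{111})^{\oplus3} & 0\\
j=0 & (\calS^{3})^{\oplus2} & (\calS^{3}\oplus\calS^{21})^{\oplus3} & \bbC[\fS_3]
\end{array}$$
Let $j\in\{0,1\}$ and $k\in\{1,2\}$. In degree $j$, the per-edge map from $\{e_k,e_3\}$ to $\{e_k\}$ is nonzero on an irreducible module, and no other state of $D$ maps to $\{e_k\}$. So $d$ is injective in bidegrees $(2,0)$ and $(2,1)$.

By Lemma~\ref{lem.proj}, the image of $d$ in bidegree $(0,0)$ is spanned by the functions on $\fS_3$ that are left invariant under some transposition. Its orthogonal complement is spanned by the sign character. Counting multiplicities, the nonzero homology modules are
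$$H_{0,0}=\calS^{111},\quad H_{1,0}=\calS^{21},\quad H_{1,1}=\calS^{21}\oplus(\calS^{111})^{\oplus3},\quad H_{2,2}=(\calS^{111})^{\oplus2}.$$
This agrees with~\cite[Example 2.14]{SY18}, and gives $\Frob_{K_3}(1,1)=6s_{111}=X_{K_3}$.

\end{document}
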